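\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{natbib}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\EXP}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\IND}{\mathbb{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Np}{\mathbb{N}_+}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}

\begin{document}
\title{About the Minimax Redundancy of Renewal Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the leading constant in the minimax expected redundancy
of binary renewal sources, whose order of magnitude was found by \citet{CS96}.
The redundancy is equivalent to $(2n\int_0^\infty C'(\mu)^2\rd\mu)^{1/2}$ nats,
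where $C$ is the capacity of the discrete-time Poisson channel under a mean
constraint. The constant is strictly smaller than the one \citet{FS02} obtained
for minimax regret. We also find the constants for Markov renewal sources of
every order, under every R\'enyi criterion between redundancy and regret, and we
show that one coding probability achieves them all. The upper bounds come from
a censoring code for the gaps between ones. The lower bounds come from priors
that turn the transition counts into parallel Poisson channels.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{From redundancy rates to redundancy constants}

A binary source is the distribution $\PROB$ of a random sequence
$(X_t)_{t\geq1}$ of zeros and ones. We write $\PROB^n$ for the distribution of
$X_{1:n}=(X_1,\ldots,X_n)$, and $\Lambda^n=\{\PROB^n:\PROB\in\Lambda\}$ when
$\Lambda$ is a class of sources. Codes are identified with coding probabilities
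$Q^n$ on $\{0,1\}^n$. Total mass less than one is allowed, since normalizing can
only shorten codewords. All lengths are measured in nats.

The excess length $\ln(\PROB^n(X_{1:n})/Q^n(X_{1:n}))$ may be assessed by its
mean, by an exponential moment, or by its maximum. This leads to the R\'enyi
divergences
\begin{gather*}
D_1(\PROB^n,Q^n)=\EXP\ln\frac{\PROB^n(X_{1:n})}{Q^n(X_{1:n})},\qquad
D_\infty(\PROB^n,Q^n)=\max_{x:\,\PROB^n(x)>0}\ln\frac{\PROB^n(x)}{Q^n(x)},\\
D_\alpha(\PROB^n,Q^n)=\frac1{\alpha-1}\ln\EXP\left[
\left(\frac{\PROB^n(X_{1:n})}{Q^n(X_{1:n})}\right)^{\alpha-1}\right],
\qquad 1<\alpha<\infty,
\end{gather*}
which are non-decreasing in $\alpha$. Let
\[
R^+_\alpha(Q^n,\Lambda^n)=\sup_{\PROB\in\Lambda}D_\alpha(\PROB^n,Q^n),
\qquad
R^+_\alpha(\Lambda^n)=\inf_{Q^n}R^+_\alpha(Q^n,\Lambda^n).
\]
Our main concern is the \emph{minimax redundancy} $R_1^+(\Lambda^n)$. At the
other end, $R^+_\infty(\Lambda^n)$ is the \emph{minimax regret}, also called the
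worst-case redundancy. Intermediate orders were studied for finite alphabets by
\citet*{YAV18}. A sequence $(Q^n)_n$ is \emph{adaptive} over a collection of
classes if
$R^+_\alpha(Q^n,\Lambda^n)\leq(1+o(1))R^+_\alpha(\Lambda^n)$ for each class
$\Lambda$ in the collection.

For memoryless or Markov sources over a finite alphabet, redundancy and regret
are both equivalent to $\frac12\ln n$ times the number of parameters. For
massive classes, the two problems part ways. Regret is the logarithm of an
explicit sum of maximized likelihoods, and generating functions can often
evaluate it. Redundancy is the capacity of a channel with infinite-dimensional
input, and it is usually known only up to a constant factor.

\subsection{Renewal sources and countable alphabets}

Renewal sources are the classical example of a class whose redundancy grows like
a power of $n$. A binary sequence with ones at positions $Y_1,Y_1+Y_2,\ldots$ is
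described by its \emph{gaps} $Y_j\in\Np=\{1,2,\ldots\}$.

\begin{dfn}\label{dfn:class}
Let $r\geq0$ and $d=r+1$. The class $\Lambda_r$ of \emph{Markov renewal sources
of order $r$} consists of the sources for which there is a transition kernel $p$
from $\Np^r$ to $\Np$ such that
\[
\PROB\{Y_j=k\mid Y_1,\ldots,Y_{j-1}\}=p(k\mid Y_{j-r},\ldots,Y_{j-1})
\qquad\text{for all } j>d .
\]
The distribution of $(Y_1,\ldots,Y_d)$ is arbitrary. Members of $\Lambda_0$ are
\emph{renewal sources}. The subclass $\overline\Lambda_r$ consists of the
stationary ergodic members of $\Lambda_r$ with bounded gaps.
\end{dfn}

Conventions about the initial gaps vary in the literature. Our upper bounds hold
for $\Lambda_r$ and our lower bounds for $\overline\Lambda_r$, so they apply to
every class in between.

\begin{thm}\citep{CS96}
The minimax redundancy and the minimax regret of Markov renewal sources of order
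$r$ are both of order $n^{(r+1)/(r+2)}$.
\end{thm}

\begin{thm}\citep{FS02}\label{thm:FS}
The minimax regret of renewal sources is
$2\sqrt{(\pi^2/6-1)\,n}+O(\ln n)$.
\end{thm}

The counterpart of Theorem~\ref{thm:FS} for expected redundancy has remained
open. \citet{DS04} investigated when redundancy and regret share their leading
term. They established this for memoryless and Markov sources, and gave evidence
that it fails for renewal sources. As far as we know, this failure has not been
proved, and $R_1^+(\Lambda_0^n)/\sqrt n$ has not been shown to converge. Nor do
we know of an exact constant for $r\geq1$, under any criterion. Later work deals
with rates. \citet{Gar06} showed that context-tree weighting loses a logarithmic
factor on renewal and Markov renewal sources. \citet*{HJW24} found the minimax
rate for predicting the next symbol of a renewal source, and \citet{CM26}
attained that rate in polynomial time.

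We approach the question as a coding problem on the countable alphabet of gaps.
Our censoring step follows the work of \citet*{BBG14} on memoryless sources dominated
by an envelope with non-decreasing hazard rate. They found the exact first-order
redundancy of these classes, and proved that the censoring code of \citet{Bon11}
achieves it adaptively \citep*[see also][]{BGG09}. Their argument may be read as
follows. Large letters are so rare that they can be replaced by an escape symbol
and sent with a crude integer code. Each remaining letter then contributes a
cost of its own, about half the logarithm of the expected count allowed by the
envelope. The sum of these costs is an integral. It is matched by a Bayesian
lower bound \citep{HO97}, because the class essentially contains a product of
intervals.

A renewal class has no envelope, but the message length plays a similar part. If
gap $k$ occurs $N_k$ times, then $\sum_kkN_k\leq n$, so long gaps are rare and
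may be censored. Two new difficulties arise. First, a positive fraction of the
redundancy comes from gaps of size about $\sqrt n$, each of which occurs a
bounded number of times. The cost of such a letter is not half a logarithm, and
a volume estimate misses it by a constant. Second, the number of gaps observed
after a given context is random. It depends on those very gaps, and it need not
concentrate, as nothing is assumed about mixing or moments.

\subsection{Roadmap}

To overcome the first difficulty, we identify the cost of a letter with the
value of a coding game for a single Poisson count. Poissonization is an
established tool for large alphabets \citep{AJOS14,BBG16}. The construction
closest to ours is that of \citet{YB17}, who encode counts independently with
exponentially tilted maximized likelihoods. This is the case $\alpha=\infty$ of
our game, and the same weights underlie the generating function of \citet{FS02}.
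To overcome the second difficulty, we bound divergences of order $\alpha>1$
first. Exponential moments withstand a maximum over all possible sample sizes.
The expected redundancy is then reached by letting $\alpha$ decrease to $1$.

Section~\ref{sec:code} presents the code, and Section~\ref{sec:poisson}
introduces the letter cost. Section~\ref{sec:main} states the main result. Lower
bounds are proved in Section~\ref{sec:lower} and upper bounds in
Section~\ref{sec:upper}. The facts that concern a single Poisson count are
proved in the Appendix.

\section{The censoring code}
\label{sec:code}

We keep the notation $d=r+1$ and write $[K]=\{1,\ldots,K\}$ and
$\N=\{0,1,\ldots\}$. Elements $u$ of $[K]^r$ are \emph{contexts}. When $r=0$
there is one context, the empty word. Elements $w=uk$ of $[K]^d$ are
\emph{blocks}. For a vector $w$ with $d$ non-negative entries,
$|w|=w_1+\cdots+w_d$.

The code depends on $n$, on $r$, on a threshold $K$, and on a probability $q_w$
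over $\N$ for each block $w$. These parameters are tuned in
Section~\ref{sec:upper}. Let $x\in\{0,1\}^n$ have $J$ ones and gaps
$y_1,\ldots,y_J$. The encoder builds an \emph{escape list} and, for each context
$u$, a word $\sigma_u$ over $\{0,1,\ldots,K\}$. It processes $j=1,\ldots,J$ in
order.
\begin{enumerate}[i)]
\item If $j\leq d$, or if $(y_{j-r},\ldots,y_{j-1})\notin[K]^r$, it appends
$y_j$ to the escape list.
\item Otherwise, let $u=(y_{j-r},\ldots,y_{j-1})$. If $y_j\leq K$, it appends
$y_j$ to $\sigma_u$. If $y_j>K$, it appends $0$ to $\sigma_u$ and $y_j$ to the
escape list.
\end{enumerate}
Given $J$, the escape list and the words $\sigma_u$, the decoder recovers the
gaps one after the other, and hence $x$.

Let $E$ be the length of the escape list. Let $n_u$ be the length of $\sigma_u$,
and $N_{uk}$ the number of occurrences of $k$ in it. The integers $J$, $E$,
$N_{u0}$ and the escaped gaps are encoded uniformly over $\{0,\ldots,n\}$. The
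count $N_w$ of each block is encoded using $q_w$. Finally, $\sigma_u$ is encoded
uniformly among the words with the given counts. The resulting coding
probability is
\begin{equation}\label{eq:code}
\widetilde Q^n(x)=(n+1)^{-E-2}\prod_{u\in[K]^r}
\left(\frac{\prod_{k=0}^KN_{uk}!}{(n+1)\,n_u!}\prod_{k=1}^Kq_{uk}(N_{uk})\right).
\end{equation}
Its total mass is at most one, because the description is one-to-one.

\begin{rem}
Take $r=0$, $K=3$ and $x=01\;1\;001\;00001\;1\;001\;00$. The gaps are
$2,1,3,5,1,3$ and the escape list is $2,5$. The only word is
$\sigma=1\,3\,0\,1\,3$. The letters $0,1,2,3$ have counts $1,2,0,2$, and
$\sigma$ is one of the $30$ words with these counts.
\end{rem}

\section{Poisson channel and letter cost}
\label{sec:poisson}

Let $\Po_\lambda(\ell)=e^{-\lambda}\lambda^\ell/\ell!$. The discrete-time Poisson
channel \citep{Sha90} maps an input $\lambda\geq0$ to an output
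$N\sim\Po_\lambda$. If the input has distribution $\pi$, let $I(\pi)$ be the
mutual information between input and output. The \emph{capacity} under a mean
constraint is the concave non-decreasing function
\[
C(\mu)=\sup\Big\{I(\pi):\int\lambda\,\rd\pi(\lambda)\leq\mu\Big\}.
\]

In the next definition, $s$ is a Lagrange multiplier. It accounts for the room
that each occurrence of a letter takes in the message.

\begin{dfn}\label{dfn:cost}
Let $s>0$ and $\lambda\geq0$, and let $q$ be a sub-probability on $\N$. For
$N\sim\Po_\lambda$, put
\[
Z=\ln\frac{\Po_\lambda(N)}{q(N)}-sN .
\]
Let $\Delta_\alpha(\lambda,q,s)$ be $\EXP Z$ if $\alpha=1$, be
$(\alpha-1)^{-1}\ln\EXP e^{(\alpha-1)Z}$ if $1<\alpha<\infty$, and be the
essential supremum of $Z$ if $\alpha=\infty$. The \emph{letter cost} of order
$\alpha$ is
\[
g_\alpha(s)=\inf_q\sup_{\lambda\geq0}\Delta_\alpha(\lambda,q,s).
\]
\end{dfn}

The letter cost is non-increasing in $s$ and non-decreasing in $\alpha$. Taking
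$\lambda=0$ shows that it is non-negative. Let
$a(\ell)=\max_\lambda\Po_\lambda(\ell)=\ell^\ell e^{-\ell}/\ell!$. For
$\alpha=\infty$ the best $q$ is proportional to $a(\ell)e^{-s\ell}$, so
\begin{equation}\label{eq:ginf}
0\leq g_\alpha(s)\leq g_\infty(s)=\ln\sum_{\ell\geq0}a(\ell)e^{-s\ell}
\leq-\ln(1-e^{-s}).
\end{equation}

The lower bounds use a dual description. Call $\pi$ a \emph{simple prior} if it
is a probability with finite support in $(0,\infty)$. For $\alpha=1$, let
\[
\mu_1(\pi,s)=\int\lambda\,\rd\pi(\lambda),\qquad
\Gamma_1(\pi,s)=I(\pi)-s\,\mu_1(\pi,s).
\]
For $1<\alpha\leq\infty$, let $\rho=1-1/\alpha$, let $b_\pi(\ell)$ be the norm of
$\lambda\mapsto\Po_\lambda(\ell)$ in $L^\alpha(\pi)$, and let
\begin{equation}\label{eq:tilt}
\Gamma_\alpha(\pi,s)=\frac1\rho\ln\sum_{\ell\geq0}b_\pi(\ell)e^{-\rho s\ell},
\qquad
\tau_{\pi,s}(\ell)=b_\pi(\ell)\,e^{-\rho(s\ell+\Gamma_\alpha(\pi,s))}.
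\end{equation}
Since $0<b_\pi\leq1$, the probability $\tau_{\pi,s}$ has a finite variance and a
positive mean. We denote this mean by $\mu_\alpha(\pi,s)$.

\begin{prop}\label{prop:cost}
Let $s>0$ and $1\leq\alpha\leq\infty$.
\begin{enumerate}[i)]
\item The infimum defining $g_\alpha(s)$ is attained at a probability
$q_{\alpha,s}$ with full support.
\item $g_\alpha(s)=\sup_\pi\Gamma_\alpha(\pi,s)$, where $\pi$ ranges over simple
priors.
\item If $\alpha<\infty$, then $g_{\alpha'}(s)$ tends to $g_\alpha(s)$ as
$\alpha'$ decreases to $\alpha$.
\item $g_1(s)=\sup_{\mu\geq0}\,(C(\mu)-s\mu)=\int_0^\infty(C'(\mu)-s)_+\,\rd\mu$.
\end{enumerate}
\end{prop}

No closed form is known for $C$. The following estimates suffice to separate
redundancy from regret.

\begin{prop}\label{prop:explicit}
Let $s>0$, let $z\in(0,1)$ solve $s=z-1-\ln z$, and let $\beta=1-e^{-1/2}$. Then
\[
\ln\left(1+3\cdot4^{-4(1+s)/3}\right)\leq g_1(s)\leq\ln\frac{1-\beta z}{1-z}
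<\ln\frac1{1-z}=g_\infty(s).
\]
\end{prop}

\section{Main result}
\label{sec:main}

Summing letter costs over blocks gives rise to the integral
\begin{equation}\label{eq:A}
A_{r,\alpha}=\int_{(0,\infty)^{d}}g_\alpha(|x|)\,\rd x
=\int_0^\infty g_\alpha(s)\frac{s^r}{r!}\,\rd s .
\end{equation}
It is finite by \eqref{eq:ginf} and positive by
Proposition~\ref{prop:explicit}. Let
\[
\kappa_{r,\alpha}=(r+2)\,A_{r,\alpha}^{1/(r+2)} .
\]

\begin{thm}\label{thm:main}
There is a probability $Q$ on infinite binary sequences whose marginals $Q^n$
satisfy, for every $r\geq0$ and every $\alpha\in[1,\infty]$,
\[
R^+_\alpha(Q^n,\Lambda_r^n)\leq(1+o_{r,\alpha}(1))\,\kappa_{r,\alpha}\,
n^{\frac{r+1}{r+2}} .
\]
Conversely, for every $r\geq0$ and every $\alpha\in[1,\infty]$,
\[
R^+_\alpha(\overline\Lambda{}_r^{\,n})\geq(1+o_{r,\alpha}(1))\,
\kappa_{r,\alpha}\,n^{\frac{r+1}{r+2}} .
\]
\end{thm}

Thus $Q$ is adaptive over Markov renewal classes of all orders, and it depends
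neither on the message length nor on the criterion. The next corollary spells
out the two extreme criteria. Its proof is a computation, given at the end of
the Appendix.

\begin{cor}\label{cor:main}
The minimax redundancy of renewal sources satisfies
\[
\lim_{n\to\infty}\frac{R_1^+(\Lambda_0^n)}{\sqrt n}=\kappa_{0,1}
=\left(2\int_0^\infty C'(\mu)^2\,\rd\mu\right)^{1/2}.
\]
Moreover $0.95<\kappa_{0,1}<1.32$, whereas
$\kappa_{0,\infty}=2\sqrt{\pi^2/6-1}=1.606\ldots$ For every $r\geq0$,
\[
A_{r,1}=\int_0^\infty\frac{C'(\mu)^{r+2}}{(r+2)!}\,\rd\mu
\;<\;
A_{r,\infty}=\int_0^1\frac{(z-1-\ln z)^r}{r!}\,\frac{1-z}{z}\,
\ln\frac1{1-z}\,\rd z ,
\]
so redundancy and regret have different leading constants at every order. For
$r=1$,
\[
R^+_\infty(\Lambda_1^n)=(1+o(1))\,3\left(\zeta(3)-\tfrac34\right)^{1/3}n^{2/3}.
\]
\end{cor}

\begin{rem}
The value of $\kappa_{0,\infty}$ is due to \citet{FS02}, whose remainder term is
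sharper than ours. Theorem~\ref{thm:main} is a first-order statement. We make no
claim about the speed of convergence, or about the cost of computing $Q$.
\end{rem}

The lower bound follows from Propositions~\ref{prop:alloc}, \ref{prop:lower1}
and~\ref{prop:lower2}. The upper bound follows from
Proposition~\ref{prop:upper} and a mixture argument. From now on, constants in
$O(\cdot)$ and $o(\cdot)$ may depend on $r$, on $\alpha$, and on the parameter
$\epsilon$ introduced below, but not on the source.

\section{Minimax redundancies}
\label{sec:lower}

\subsection{Bayesian lower bounds}

Let $(\PROB_\bl)$ be a finite family of sources in a class $\Lambda$, and let the
index $\bl$ be random with distribution $\Pi$. Bayes redundancy does not exceed
minimax redundancy, that is,
\begin{equation}\label{eq:bayes}
R_1^+(\Lambda^n)\geq I(\bl;X_{1:n}).
\end{equation}
For $\alpha>1$ the analogous bound goes back to \citet{Sib69}. With
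$\rho=1-1/\alpha$,
\begin{equation}\label{eq:sibson}
R^+_\alpha(\Lambda^n)\geq\frac1\rho\ln S_n,\qquad
S_n=\sum_{x\in\{0,1\}^n}\big\|\PROB^n_\bl(x)\big\|_{L^\alpha(\Pi)} .
\end{equation}
Indeed, for finite $\alpha$ and any $Q^n$, H\"older's inequality gives
\[
S_n^\alpha\leq\EXP_\Pi\sum_x\PROB_\bl^n(x)^\alpha Q^n(x)^{1-\alpha}
\leq\exp\big((\alpha-1)R^+_\alpha(Q^n,\Lambda^n)\big).
\]
The case $\alpha=\infty$ is immediate.

\subsection{A product prior}
\label{sec:prior}

Fix $r$ and $\alpha$, write $A=A_{r,\alpha}$, and fix $0<\epsilon<\min(1,A)$. We
first share the message length among the blocks.

\begin{prop}\label{prop:alloc}
There is a finite set of pairs $(\pi,t)$, each made of a simple prior and a
positive number, with the following property. For large $n$, one can choose an
integer $K$ of exact order $n^{1/(d+1)}$, and assign to each $w\in[K]^d$ a pair
$(\pi_w,t_w)$ from this set, depending on $w$ only through $|w|$, so that the
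numbers
\[
\mu_w=\mu_\alpha(\pi_w,t_w),\qquad v_w=\Gamma_\alpha(\pi_w,t_w)+t_w\mu_w
\]
satisfy
\begin{align}
\sum_w|w|\,\mu_w&=(1-\epsilon+o(1))\,dn,\label{eq:budget}\\
\sum_wv_w&\geq(1+o(1))\,(d+1)(A-\epsilon)^{\frac1{d+1}}
\big((1-\epsilon)n\big)^{\frac d{d+1}}.\label{eq:value}
\end{align}
\end{prop}

\begin{proof}
For $h>0$, let $t(x)=h\lceil|x|/h\rceil$. As $g_\alpha$ is monotone,
$g_\alpha(t(x))$ tends to $g_\alpha(|x|)$ for almost every $x$ when $h\to0$. By
Fatou's lemma, we may fix $T$ and $h$ so that the integral of $g_\alpha(t(x))$
over $(0,T]^d$ exceeds $A-\epsilon$. On this cube $t(x)$ takes finitely many
values. By Proposition~\ref{prop:cost}~ii), each value $t$ can be given a simple
prior $\pi^t$ in such a way that
\[
\int_{(0,T]^d}\Gamma_\alpha(\pi^{t(x)},t(x))\,\rd x>A-\epsilon .
\]
Let $\mu(x)=\mu_\alpha(\pi^{t(x)},t(x))$ and
\[
B=\int_{(0,T]^d}|x|\,\mu(x)\,\rd x>0,\qquad
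V=\int_{(0,T]^d}\big(\Gamma_\alpha(\pi^{t(x)},t(x))+t(x)\mu(x)\big)\rd x .
\]
Since $t(x)\geq|x|$, the arithmetic-geometric mean inequality yields
\begin{equation}\label{eq:amgm}
V\geq A-\epsilon+B\geq(d+1)(A-\epsilon)^{\frac1{d+1}}(B/d)^{\frac d{d+1}} .
\end{equation}
Choose $K=\lfloor T((1-\epsilon)dn/B)^{1/(d+1)}\rfloor$, $t_w=t(Tw/K)$ and
$\pi_w=\pi^{t_w}$. The integrands above are bounded, and continuous outside
finitely many hyperplanes. Their Riemann sums therefore converge:
\[
\sum_w|w|\mu_w\sim(K/T)^{d+1}B,\qquad\sum_wv_w\sim(K/T)^dV .
\]
The first relation is \eqref{eq:budget}. The second one and \eqref{eq:amgm} give
\eqref{eq:value}.
\end{proof}

Let $\Pi$ be the distribution of an array $\bl=(\lambda_w)_{w\in[K]^d}$ with
independent entries $\lambda_w\sim\pi_w$. All entries lie in $[\eta,1/\eta]$ for
some $\eta\in(0,1)$ that does not depend on $n$. For any array indexed by
blocks, a dot denotes summation over $[K]$. For instance
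$\lambda_{u\cdot}=\sum_k\lambda_{uk}$ and
$\lambda_{\cdot u}=\sum_k\lambda_{ku}$. Since $\mu_w$ is a symmetric function of
$w$,
\begin{equation}\label{eq:symmetry}
\mu_{u\cdot}=\mu_{\cdot u}\quad\text{for all }u,\qquad
\sum_ww_d\,\mu_w=\frac1d\sum_w|w|\mu_w=(1-\epsilon+o(1))\,n .
\end{equation}

The array $\bl$ defines a kernel on gaps in $[K]$,
\[
p(k\mid u)=\lambda_{uk}/\lambda_{u\cdot}\geq\eta^2/K .
\]
Under this kernel, the successive blocks of $d$ gaps form a Markov chain on
$[K]^d$. Its transition matrix $P$ satisfies Doeblin's condition
\begin{equation}\label{eq:doeblin}
P^d(w,w')\geq\eta^{2d}K^{-d}\qquad\text{for all }w,w' .
\end{equation}
Hence it has a unique invariant probability $\nu$, and
$\nu\geq\eta^{2d}K^{-d}$. Let $(G_j)$ be the corresponding stationary ergodic
sequence of gaps. We take for $\PROB_\bl$ the stationary ergodic binary source
associated with it by the usual inversion formula,
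\begin{equation}\label{eq:palm}
\PROB_\bl\{Y_1=y_1,\ldots,Y_j=y_j\}
=\frac{\Pr\{G_1\geq y_1,\,G_2=y_2,\ldots,G_j=y_j\}}{\EXP G_1}.
\end{equation}
This formula shows that the gaps $Y_j$, $j>d$, follow the kernel $p$. So
$\PROB_\bl\in\overline\Lambda_r$.

The next two subsections prove that
\begin{equation}\label{eq:goal}
R^+_\alpha(\overline\Lambda{}_r^{\,n})\geq\sum_wv_w-o(K^d).
\end{equation}
As $K^d$ is of order $n^{d/(d+1)}$ and $\epsilon$ is arbitrary, \eqref{eq:value}
and \eqref{eq:goal} give the lower bound in Theorem~\ref{thm:main}.

We will use a classical construction of Markov chains \citep{Bil61}. Attach to
each $u$ a \emph{stack}, that is, an infinite i.i.d.\ sequence with distribution
$p(\cdot\mid u)$. The stacks are independent of one another and of
$(Y_1,\ldots,Y_d)$. For $j>d$, let $Y_j$ be the first unused entry in the stack
of $(Y_{j-r},\ldots,Y_{j-1})$. This produces gaps with the right distribution,
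for any source in $\Lambda_r$.

\subsection{Expected redundancy}

\begin{prop}\label{prop:lower1}
Inequality \eqref{eq:goal} holds for $\alpha=1$.
\end{prop}

Here $\mu_w=\EXP\lambda_w$ and $v_w=I(\pi_w)$. The proof extracts from the
message, for each block $w$, a count that is nearly Poisson with mean
$\lambda_w$. This requires knowing how often each context is visited.

\begin{proof}
Let $m=\sum_w\mu_w$, which is of order $K^d$. Let $\mathcal G$ be the set of
arrays $\bl$ for which all the ratios
\[
\frac{\lambda_{u\cdot}}{\mu_{u\cdot}},\qquad
\frac{\lambda_{\cdot u}}{\mu_{\cdot u}}\qquad(u\in[K]^r),\qquad
\frac{\sum_ww_d\lambda_w}{\sum_ww_d\mu_w}
\]
lie within $K^{-1/3}$ of $1$. By Hoeffding's inequality, each of these $2K^r+1$
conditions fails with probability at most $2\exp(-cK^{1/3})$, for some $c>0$.
Hence $\Pi(\mathcal G)\to1$. In the first two steps, $\bl\in\mathcal G$ is fixed,
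and all estimates are uniform in $\bl$, $u$ and $w$.

\emph{Invariant probability.} Let $L=\lceil\ln^2K\rceil$. By \eqref{eq:doeblin},
any two rows of $P^L$ are within total variation distance
$\delta=(1-\eta^{2d})^{\lfloor L/d\rfloor}$. This number tends to $0$ faster than
any power of $K$. Let $\nu_0$ be the probability on blocks proportional to $\bl$.
By \eqref{eq:symmetry},
\[
(\nu_0P)(uk)=\nu_0(uk)\,\frac{\lambda_{\cdot u}}{\lambda_{u\cdot}}
=\big(1+O(K^{-1/3})\big)\,\nu_0(uk).
\]
As $P$ has non-negative entries, this two-sided bound can be iterated, and
$\nu_0P^L=(1+o(1))\nu_0$ at every block. Also
$|(\nu_0P^L)(w)-\nu(w)|\leq\delta=o(K^{-d})$. Therefore
\begin{equation}\label{eq:invariant}
\nu(w)=(1+o(1))\,\lambda_w/m .
\end{equation}

\emph{Number of visits.} Let $M=\lfloor(1+\epsilon)m\rfloor$. For a function
$\phi\colon[K]^d\to[0,1]$ with mean $\nu(\phi)$, let
\[
\Sigma_\phi=\sum_{j=d+1}^{d+M}\phi(Y_{j-r},\ldots,Y_j).
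\]
Two summands whose indices differ by at least $L$ have covariance at most
$\delta$. The covariance of any two summands is at most the mean of either one.
Consequently
\[
|\EXP\Sigma_\phi-M\nu(\phi)|\leq L+M\delta,\qquad
\operatorname{Var}\Sigma_\phi\leq2L\,\EXP\Sigma_\phi+M^2\delta .
\]
By Chebyshev's inequality, $\Sigma_\phi/(M\nu(\phi))$ tends to $1$ in
probability, uniformly over the functions for which $M\nu(\phi)$ exceeds a fixed
positive multiple of $K$.

We apply this twice. For $\phi(w)=w_d/K$, we have $\nu(\phi)\geq\eta^2/2$, and
\eqref{eq:symmetry} and \eqref{eq:invariant} give
$KM\nu(\phi)=(1-\epsilon^2+o(1))n$. The first $d$ gaps have total length at most
$dK=o(n)$. So, with probability $1-o(1)$, the first $d+M$ gaps are completed by
time $n$. Next, let $\phi$ indicate that the block begins with $u$. Then
$M\nu(\phi)=(1+\epsilon+o(1))\mu_{u\cdot}$, and $\mu_{u\cdot}\geq\eta K$. We
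conclude that for each $u$, with probability $1-o(1)$, the message $X_{1:n}$
reveals at least $(1+\epsilon/2)\mu_{u\cdot}$ entries of the stack of $u$.

\emph{Poisson counts.} Now let $\bl\sim\Pi$. Draw Poisson variables $M_u$ with
means $\mu_{u\cdot}$, independently of everything else. For $w=uk$, let $N'_w$ be
the number of occurrences of $k$ among the first $M_u$ entries of the stack of
$u$. Let $N''_w$ be the same count, restricted to the entries revealed by
$X_{1:n}$. Thus $N''_w$ is a function of $X_{1:n}$ and $M_u$.

With probability $1-o(1)$ we have $M_u\leq(1+\epsilon/2)\mu_{u\cdot}$. By the
previous step, $N''_w=N'_w$ with probability $1-o(1)$. Given $\bl$, the count
$N'_w$ is Poisson with mean $\lambda_w\mu_{u\cdot}/\lambda_{u\cdot}$, which is
$\lambda_w+o(1)$ on $\mathcal G$. Hence, uniformly in $w$, the distribution of
$(\lambda_w,N''_w)$ is within $o(1)$ in total variation of the input-output
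distribution of the Poisson channel under $\pi_w$. Mutual information is lower
semicontinuous, and the priors $\pi_w$ belong to a fixed finite set. So
$I(\lambda_w;N''_w)\geq I(\pi_w)-o(1)$, uniformly in $w$.

Finally, by independence of the $\lambda_w$ and by data processing,
\[
I(\bl;X_{1:n})=I\big(\bl;X_{1:n},(M_u)_u\big)
\geq\sum_wI\big(\lambda_w;X_{1:n},(M_u)_u\big)
\geq\sum_wI(\lambda_w;N''_w)\geq\sum_wv_w-o(K^d).
\]
The proposition follows from \eqref{eq:bayes}.
\end{proof}

\subsection{R\'enyi redundancies and regret}

\begin{prop}\label{prop:lower2}
Inequality \eqref{eq:goal} holds for $1<\alpha\leq\infty$.
\end{prop}

Atypical messages now matter, so we count messages according to their transition
counts. As is customary for Markov types \citep[see][]{JS04}, this amounts to
counting Eulerian circuits. We need the following consequence of the
\textsc{best} theorem.

\begin{thm}\citep{AB51}\label{thm:best}
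Consider a finite connected directed multigraph, with loops allowed, in which
each vertex $u$ has in-degree and out-degree equal to $\deg(u)\geq1$. There are
at least $\prod_u(\deg(u)-1)!$ Eulerian circuits starting from any given vertex,
parallel edges being regarded as distinct.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:lower2}]
Write $b_w=b_{\pi_w}$ and $\tau_w=\tau_{\pi_w,t_w}$. An array
$\mathbf N=(N_w)_{w\in[K]^d}$ of non-negative integers defines a multigraph on
the contexts, with $N_w$ edges labelled $w$ from $(w_1,\ldots,w_r)$ to
$(w_2,\ldots,w_d)$. Call $\mathbf N$ \emph{admissible} if this graph is
connected, if $N_{u\cdot}=N_{\cdot u}\geq1$ for all $u$, and if
$d+\frac1d\sum_w|w|N_w\leq n$. The balance condition implies that
$\sum_ww_iN_w$ does not depend on $i$. The last requirement thus reads
$d+\sum_ww_dN_w\leq n$.

\emph{From messages to admissible arrays.} Let $\mathbf N$ be admissible, and
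take an Eulerian circuit starting from $u_0=(1,\ldots,1)$. List $d$ gaps equal to
$1$, followed by the last letters of the successive edge labels. These are the
gaps of a binary word that ends with a one and has length at most $n$. The word
determines the sequence of labels, and hence $\mathbf N$. By
Theorem~\ref{thm:best}, the array $\mathbf N$ yields at least
$\prod_u(N_{u\cdot}-1)!/\prod_wN_w!$ distinct words. By \eqref{eq:palm} and the
lower bound on $\nu$, each of them has probability at least
\[
\eta^{2d}K^{-d-1}\prod_{u,k}p(k\mid u)^{N_{uk}}
\]
under $\PROB_\bl$. A multinomial vector is a vector of independent Poisson
variables conditioned on their sum, so
\[
N_{u\cdot}!\prod_k\frac{p(k\mid u)^{N_{uk}}}{N_{uk}!}
\geq\prod_k\Po_{\lambda_{uk}}(N_{uk}).
\]
By independence, the norm of $\prod_w\Po_{\lambda_w}(N_w)$ in $L^\alpha(\Pi)$ is
$\prod_wb_w(N_w)$. By the triangle inequality, the sums $S_n$ in
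\eqref{eq:sibson} are non-decreasing in $n$. Using $N_{u\cdot}\leq n$, we obtain
\begin{equation}\label{eq:types}
nS_n\geq\sum_{j=1}^nS_j\geq\eta^{2d}K^{-d-1}n^{-K^r}
\sum_{\mathbf N\text{ admissible}}\ \prod_wb_w(N_w).
\end{equation}

\emph{Typical arrays.} Let $\mathcal T$ be the set of arrays such that
\[
\sum_u|N_{u\cdot}-N_{\cdot u}|\leq K^{d-1/3},\qquad
\sum_w|w|N_w\leq(1-\epsilon/2)\,dn,\qquad
\sum_wt_w(N_w-\mu_w)\geq-K^{d-1/3}.
\]
Suppose that the entries are independent with $N_w\sim\tau_w$. They have means
$\mu_w$ and uniformly bounded variances. By \eqref{eq:symmetry}, the first sum
has mean $O(K^r\sqrt K)=O(K^{d-1/2})$. The second sum has the mean
\eqref{eq:budget} and standard deviation $O(K^{1+d/2})=o(n)$. The third sum is
centered, with standard deviation $O(K^{d/2})=O(K^{d-1/2})$. So $\mathcal T$ has
probability tending to $1$. For large $n$, \eqref{eq:tilt} gives
\begin{equation}\label{eq:typical}
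\sum_{\mathbf N\in\mathcal T}\prod_wb_w(N_w)
=\sum_{\mathbf N\in\mathcal T}\prod_w\tau_w(N_w)\,
e^{\rho(v_w+t_w(N_w-\mu_w))}
\geq\frac12\exp\Big(\rho\sum_wv_w-K^{d-1/3}\Big).
\end{equation}

\emph{Repairing a typical array.} Any context can be joined to any context by
adding a path of $d$ edges. Start from $\mathbf N\in\mathcal T$. Adding a path
from a vertex with excess in-degree to a vertex with excess out-degree reduces
$\sum_u|N_{u\cdot}-N_{\cdot u}|$ by $2$. Repeat this until the graph is balanced.
Then add, for each $u$, a path from $u_0$ to $u$ and a path back. Let
$\mathbf N'$ be the resulting array. At most $D=\lceil3dK^{d-1/3}\rceil$ edges
have been added. They increase $\frac1d\sum_w|w|N_w$ by at most $KD=o(n)$, so
$\mathbf N'$ is admissible for large $n$.

For $\ell<n$ we have $b_w(\ell+1)\geq(\eta/n)\,b_w(\ell)$, because $\pi_w$ is
supported in $[\eta,\infty)$. Hence
$\prod_wb_w(N'_w)\geq(\eta/n)^D\prod_wb_w(N_w)$. Moreover, a given $\mathbf N'$
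comes from at most $(K^d+1)^D$ arrays $\mathbf N$. The sum over admissible arrays
in \eqref{eq:types} is therefore at least $e^{-O(D\ln n)}$ times the sum in
\eqref{eq:typical}. Both $D\ln n$ and $K^r\ln n$ are $o(K^d)$. Thus
$\ln S_n\geq\rho\sum_wv_w-o(K^d)$, and \eqref{eq:sibson} completes the proof.
\end{proof}

\section{Redundancy of the censoring code}
\label{sec:upper}

Fix $r$ and $1<\alpha\leq\infty$. We tune the code of Section~\ref{sec:code} by
choosing
\[
K=\big\lceil n^{1/(d+1)}\ln^2(en)\big\rceil,\qquad
s=(A_{r,\alpha}/n)^{1/(d+1)},\qquad q_w=q_{\alpha,s|w|},
\]
and we denote the coding probability \eqref{eq:code} by
$\widetilde Q^n_{r,\alpha}$.

Let $\PROB\in\Lambda_r$ have kernel $p$, and generate its gaps from stacks as in
Section~\ref{sec:prior}. For $u\in[K]^r$, the \emph{censored stack} is obtained
by replacing entries larger than $K$ by $0$. The letter $0$ has probability
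$p(0\mid u)=\sum_{k>K}p(k\mid u)$. The word $\sigma_u$ is the initial segment of
length $n_u\leq n$ of the censored stack.

\subsection{A maximal inequality}

Let $N_{uk}(m)$ be the number of occurrences of $k$ among the first $m$ entries
of the censored stack of $u$. Let
\[
Z_u(m)=\sum_{k=1}^K\left(
\ln\frac{\Po_{mp(k\mid u)}(N_{uk}(m))}{q_{uk}(N_{uk}(m))}
-s|uk|\,N_{uk}(m)\right),\qquad
Z_u^*=\max_{0\leq m\leq n}Z_u(m).
\]
The lengths $n_u$ may depend on all the stacks in an intricate way. The maxima
$Z_u^*$, however, are independent, as each is a function of a single stack.

\begin{prop}\label{prop:maximal}
Let $\gamma_u=\sum_{k=1}^Kg_\alpha(s|uk|)$. If $1<\alpha<\infty$, then
\[
\EXP\,e^{(\alpha-1)Z_u^*}\leq e\sqrt n\,(n+1)\,e^{(\alpha-1)\gamma_u}.
\]
If $\alpha=\infty$, then $Z_u^*\leq\gamma_u$ almost surely.
\end{prop}

\begin{proof}
The case $\alpha=\infty$ follows term by term from Definition~\ref{dfn:cost}. Let
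$\alpha<\infty$. Whenever $\ell_0+\cdots+\ell_K=m$,
\begin{equation}\label{eq:depoisson}
m!\prod_{k=0}^K\frac{p(k\mid u)^{\ell_k}}{\ell_k!}
=\frac1{a(m)}\prod_{k=0}^K\Po_{mp(k\mid u)}(\ell_k).
\end{equation}
By Stirling's bound, $1/a(m)\leq e\sqrt n$ for $0\leq m\leq n$. The expectation
of a non-negative function of the counts $N_{uk}(m)$ is therefore at most
$e\sqrt n$ times its expectation under independent Poisson counts with means
$mp(k\mid u)$. For the function $e^{(\alpha-1)Z_u(m)}$, the latter expectation is
\[
\prod_{k=1}^K\exp\Big((\alpha-1)\,
\Delta_\alpha\big(mp(k\mid u),q_{uk},s|uk|\big)\Big)\leq e^{(\alpha-1)\gamma_u},
\]
by the choice of $q_{uk}$. It remains to bound the maximum over $m$ by the sum of
$n+1$ terms.
\end{proof}

\subsection{Cost of censoring}

\begin{prop}\textsc{(pointwise bound)}\label{prop:pointwise}
Almost surely,
\[
\ln\frac{\PROB^n(X_{1:n})}{\widetilde Q^n_{r,\alpha}(X_{1:n})}
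\leq sdn+\sum_{u\in[K]^r}Z_u^*
+\Big(\frac{dn}K+d+2\Big)\ln(n+1)+K^r\ln\big(e\sqrt n\,(n+1)\big).
\]
\end{prop}

\begin{proof}
A message contains at most $n/K$ gaps larger than $K$. Each of them sends at most
$d$ gaps to the escape list, namely itself and its $r$ successors. So
$E\leq d+dn/K$.

The probability of a message is at most the probability of its completed gaps. In
the latter, bound by $1$ the factors from gaps handled by rule i) of the encoder.
When rule ii) censors a gap $k>K$, bound $p(k\mid u)$ by $p(0\mid u)$. This gives
\[
\PROB^n(X_{1:n})\leq\prod_{u\in[K]^r}\prod_{k=0}^Kp(k\mid u)^{N_{uk}} .
\]
Divide by \eqref{eq:code} and apply \eqref{eq:depoisson} with $m=n_u$, bounding
the Poisson factor with $k=0$ by $1$. We get
\[
\frac{\PROB^n(X_{1:n})}{\widetilde Q^n_{r,\alpha}(X_{1:n})}
\leq(n+1)^{E+2}\prod_{u\in[K]^r}\frac{n+1}{a(n_u)}
\exp\Big(Z_u(n_u)+s\sum_{k=1}^K|uk|\,N_{uk}\Big).
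\]
Each gap belongs to at most $d$ blocks, so $\sum_w|w|N_w\leq dn$. Finally,
$Z_u(n_u)\leq Z_u^*$ and $1/a(n_u)\leq e\sqrt n$.
\end{proof}

\subsection{Adaptive mixture coding}

\begin{prop}\label{prop:upper}
For $r\geq0$ and $1<\alpha\leq\infty$,
\[
R^+_\alpha(\widetilde Q^n_{r,\alpha},\Lambda_r^n)
\leq(1+o(1))\,\kappa_{r,\alpha}\,n^{d/(d+1)} .
\]
\end{prop}

\begin{proof}
Propositions~\ref{prop:maximal} and~\ref{prop:pointwise}, together with the
independence of the $Z_u^*$, show that uniformly over $\PROB\in\Lambda_r$,
\[
D_\alpha(\PROB^n,\widetilde Q^n_{r,\alpha})
\leq sdn+\sum_{w\in[K]^d}g_\alpha(s|w|)+O\big((K^r+n/K)\ln n\big).
\]
By the choice of $K$, the last term is $O(n^{d/(d+1)}/\ln n)$. As $g_\alpha$ is
non-negative and non-increasing,
\[
\sum_{w\in[K]^d}g_\alpha(s|w|)\leq\int_{(0,\infty)^d}g_\alpha(s|x|)\,\rd x
=s^{-d}A_{r,\alpha}.
\]
By the choice of $s$, $sdn+s^{-d}A_{r,\alpha}=\kappa_{r,\alpha}n^{d/(d+1)}$.
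\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Enumerate as $(r_i,\alpha_i)_{i\geq1}$ the pairs in which $r_i\in\N$, and
$\alpha_i$ is either a rational number larger than $1$ or $\infty$. Normalize
$\widetilde Q^n_{r_i,\alpha_i}$, and extend it by fair coin tosses to a
probability $Q_{i,n}$ on infinite sequences. Let
\[
Q=\sum_{i\geq1}\sum_{n\geq1}\frac{2^{-i}}{n(n+1)}\,Q_{i,n}.
\]
Fix $r$ and $\alpha\in[1,\infty]$. If $r_i=r$ and $\alpha_i\geq\alpha$, then for
every source,
\[
D_\alpha(\PROB^n,Q^n)\leq D_{\alpha_i}(\PROB^n,\widetilde Q^n_{r,\alpha_i})
+i\ln2+\ln(n(n+1)).
\]
Proposition~\ref{prop:upper} yields
$\limsup_nn^{-d/(d+1)}R^+_\alpha(Q^n,\Lambda_r^n)\leq\kappa_{r,\alpha_i}$. If
$\alpha=\infty$, this is the desired bound. Otherwise, let $\alpha_i$ decrease to
$\alpha$ along rational values. By Proposition~\ref{prop:cost}~iii),
\eqref{eq:ginf} and dominated convergence in \eqref{eq:A}, the constants
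$\kappa_{r,\alpha_i}$ tend to $\kappa_{r,\alpha}$.
\end{proof}

\appendix

\subsection{Proof of Proposition~\ref{prop:cost}}

Parts i) and ii) form a penalized version of the redundancy-capacity theorem
\citep[see][]{Hau97,EH14}. We prove the version we need. Throughout, $s$ is
fixed and $\bar q(\ell)=(1-e^{-s/2})e^{-s\ell/2}$. If $q\geq\xi\bar q$ for some
$\xi\in(0,1]$, then the variable $Z$ of Definition~\ref{dfn:cost} satisfies, for
every $\lambda$,
\begin{equation}\label{eq:Zbound}
Z\leq c_\xi-sN/2,\qquad c_\xi=-\ln\big(\xi(1-e^{-s/2})\big)>0 .
\end{equation}

\emph{Parts i) and ii).} For $\alpha=\infty$, both follow from \eqref{eq:ginf}.
Indeed $b_\pi(\ell)$ increases to $a(\ell)$ when the support of $\pi$ increases
to a dense subset of $(0,\infty)$.

Let $\alpha<\infty$. With $H$ denoting Shannon entropy, put
\[
F_\lambda(q)=
\begin{cases}
-H(\Po_\lambda)-s\lambda+\sum_\ell\Po_\lambda(\ell)\ln(1/q(\ell))
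&\text{if }\alpha=1,\\[2pt]
\sum_\ell\Po_\lambda(\ell)^\alpha e^{-(\alpha-1)s\ell}q(\ell)^{1-\alpha}
&\text{if }\alpha>1 .
\end{cases}
\]
This is $\Delta_1$ in the first case and $e^{(\alpha-1)\Delta_\alpha}$ in the
second. Sub-probabilities on $\N$ form a convex set, compact under pointwise
convergence. The function $F_\lambda(q)$ is convex in $q$. By Fatou's lemma, it
is lower semicontinuous in $q$ and in $\lambda$. So $\sup_\lambda F_\lambda$
attains its minimum, and the supremum may be restricted to $\lambda>0$. The
minimum is finite, which forces a minimizer to have full support. Normalizing it
proves i).

For a simple prior $\pi$, consider the minimum over $q$ of
$\int F_\lambda(q)\,\rd\pi(\lambda)$. If $\alpha=1$, it is attained at the output
distribution and equals $\Gamma_1(\pi,s)$. If $\alpha>1$, H\"older's inequality
shows that it is attained at $\tau_{\pi,s}$ and equals
$e^{(\alpha-1)\Gamma_\alpha(\pi,s)}$. In both cases
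$\Gamma_\alpha(\pi,s)\leq g_\alpha(s)$.

Conversely, let $c<\min_q\sup_{\lambda>0}F_\lambda(q)$. By compactness, there is
a finite set $S\subset(0,\infty)$ such that no $q$ satisfies
$F_\lambda(q)\leq c$ for all $\lambda\in S$. The non-empty convex sets
\[
\{v\in\mathbb R^S:\text{for some }q,\ v_\lambda\geq F_\lambda(q)
\text{ for all }\lambda\in S\}
\qquad\text{and}\qquad(-\infty,c]^S
\]
are thus disjoint. A separating linear form has non-negative coefficients. After
normalization, it gives a probability $\pi$ on $S$ such that
$\int F_\lambda(q)\,\rd\pi\geq c$ whenever all the $F_\lambda(q)$, $\lambda\in S$,
are finite. By \eqref{eq:Zbound}, this applies to $(1-\xi)q+\xi\bar q$ for any
$q$. Using convexity and letting $\xi\to0$, we get
$\int F_\lambda(q)\,\rd\pi\geq c$ for all $q$. This proves ii).

\emph{Part iii).} Fix $\epsilon>0$, and let $\xi=1-e^{-\epsilon}$ and
$q=(1-\xi)q_{\alpha,s}+\xi\bar q$. Then \eqref{eq:Zbound} holds, and
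$\Delta_\alpha(\lambda,q,s)\leq g_\alpha(s)+\epsilon$ for all $\lambda$. Let
$0<\theta\leq1$. If $\alpha>1$, the bound $Z\leq c_\xi$ gives
\[
(\alpha+\theta-1)\,\Delta_{\alpha+\theta}(\lambda,q,s)
\leq(\alpha-1)(g_\alpha(s)+\epsilon)+\theta c_\xi .
\]
Hence $\limsup_{\theta\to0}g_{\alpha+\theta}(s)\leq g_\alpha(s)+\epsilon$.

Now let $\alpha=1$ and $\lambda_0=c_\xi/(1-e^{-s/2})$. For
$\lambda\geq\lambda_0$, \eqref{eq:Zbound} and concavity give
\[
\ln\EXP e^{\theta Z}\leq\theta c_\xi-\lambda(1-e^{-\theta s/2})
\leq\theta\big(c_\xi-\lambda(1-e^{-s/2})\big)\leq0 .
\]
For $\lambda\leq\lambda_0$, we use $\ln\Po_\lambda(N)-sN\leq Z\leq c_\xi$. Since
$x\ln^2x\leq3\sqrt x$ on $[0,1]$,
\[
\EXP\big[\ln^2\Po_\lambda(N)\big]\leq3\sum_\ell(\lambda_0^\ell/\ell!)^{1/2}<\infty .
\]
So $\EXP Z^2$ is bounded on $[0,\lambda_0]$ by some constant $c'$. As
$e^x\leq1+x+e^{c_\xi}x^2/2$ for $x\leq c_\xi$,
\[
\ln\EXP e^{\theta Z}\leq\theta(g_1(s)+\epsilon)+\theta^2e^{c_\xi}c'/2 .
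\]
The two ranges of $\lambda$, together with $g_1\geq0$, give
$\limsup_{\theta\to0}g_{1+\theta}(s)\leq g_1(s)+\epsilon$. Part iii) follows,
since $\epsilon$ is arbitrary and $g_\alpha$ is non-decreasing in $\alpha$.

\emph{Part iv).} For any input distribution $\pi$ with finite mean,
\[
I(\pi)\leq\int D_1(\Po_\lambda,q_{1,s})\,\rd\pi(\lambda)
\leq g_1(s)+s\int\lambda\,\rd\pi(\lambda).
\]
Thus $C(\mu)\leq g_1(s)+s\mu$, and the first identity follows from ii). Letting
$\mu\to0$ and then $s\to\infty$ in this inequality shows that $C(0+)=0$. So
$C(\mu)-s\mu=\int_0^\mu(C'-s)$, and the integrand is non-increasing. This gives
the second identity. \qed

\subsection{Proof of Proposition~\ref{prop:explicit}}

The classical tree-function identity states that
$\sum_{\ell\geq0}\ell^\ell(ze^{-z})^\ell/\ell!=1/(1-z)$ for $0\leq z<1$. As
$ze^{-z}=e^{-1-s}$, \eqref{eq:ginf} gives $g_\infty(s)=-\ln(1-z)$.

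The upper bound on $g_1$ uses the digamma function $\psi$ in the manner of
\citet{Che19} and \citet{CR19}. Let $N\sim\Po_\lambda$ with $\lambda>0$, and let
$\gamma$ be Euler's constant. Since $\psi(\ell+1)+\gamma$ is the
$\ell^{\text{th}}$ harmonic number,
\[
\EXP\psi(N+1)=-\gamma+\int_0^\lambda\frac{1-e^{-x}}x\,\rd x
=\ln\lambda+\int_\lambda^\infty\frac{e^{-x}}x\,\rd x\geq\ln\lambda .
\]
Combining this with the standard inequality $\psi(x)\leq\ln x-1/(2x)$,
\begin{equation}\label{eq:digamma}
\EXP\Big[N\ln N-\tfrac12\IND_{N\geq1}\Big]
=\lambda\,\EXP\Big[\ln(N+1)-\frac1{2(N+1)}\Big]\geq\lambda\ln\lambda .
\end{equation}
Choose $q(\ell)=W^{-1}a(\ell)\exp(-s\ell-\frac12\IND_{\ell\geq1})$. The
normalizing constant is
\[
W=1+e^{-1/2}\frac z{1-z}=\frac{1-\beta z}{1-z}.
\]
Then $\Delta_1(0,q,s)=\ln W$, and for $\lambda>0$, by \eqref{eq:digamma},
\[
\Delta_1(\lambda,q,s)=\ln W+\lambda\ln\lambda
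-\EXP\Big[N\ln N-\tfrac12\IND_{N\geq1}\Big]\leq\ln W .
\]

For the lower bound, let $0\leq v\leq3/4$. Let the input equal $\ln4$ with
probability $4v/3$, and $0$ otherwise. Then $N\geq1$ with probability $v$. Keep
only the indicator of this event as the output. With $h_2$ denoting binary
entropy, Proposition~\ref{prop:cost}~iv) gives
\[
g_1(s)\geq h_2(v)-\frac{4v}3\big(h_2(1/4)+s\ln4\big)=h_2(v)+v\ln y,
\qquad y=3\cdot4^{-4(1+s)/3}.
\]
The choice $v=y/(1+y)<1/2$ yields $\ln(1+y)$. \qed

\subsection{Proof of Corollary~\ref{cor:main}}

The formula for $A_{r,1}$ follows from Proposition~\ref{prop:cost}~iv), Fubini's
theorem, and the identity $\int_0^c(c-s)\frac{s^r}{r!}\rd s=\frac{c^{r+2}}{(r+2)!}$.
The formula for $A_{r,\infty}$ follows from the change of variable
$s=z-1-\ln z$ in \eqref{eq:A}. The inequality between them is strict because
$g_1<g_\infty$ everywhere.

For $0\leq y\leq1$, expanding the logarithm gives
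\[
\int_0^1\frac{1-z}z\ln\frac1{1-yz}\,\rd z=\sum_{j\geq1}\frac{y^j}{j^2(j+1)} .
\]
Taking $y=1$ gives $A_{0,\infty}=\pi^2/6-1$. Taking $y=\beta$ and using
Proposition~\ref{prop:explicit},
\[
A_{0,1}\leq\frac{\pi^2}6-1-\frac\beta2-\frac{\beta^2}{12}-\frac{\beta^3}{36}<0.434 .
\]
With $y_0=3\cdot4^{-4/3}$, the lower bound in the same proposition integrates to
\[
A_{0,1}\geq\frac3{4\ln4}\sum_{j\geq1}\frac{(-1)^{j-1}y_0^j}{j^2}
\geq\frac3{4\ln4}\Big(y_0-\frac{y_0^2}4+\frac{y_0^3}9-\frac{y_0^4}{16}\Big)>0.229 .
\]
Hence $\kappa_{0,1}=2\sqrt{A_{0,1}}$ lies strictly between $0.95$ and $1.32$.
Finally, the same expansion of the logarithm gives
\begin{align*}
A_{1,\infty}
&=\sum_{j\geq1}\frac1j\left(\frac1{j^2}-\frac1{(j+1)^2}-\frac2{j(j+1)(j+2)}\right)\\
&=\zeta(3)-\big(2-\zeta(2)\big)-\big(\zeta(2)-\tfrac54\big)=\zeta(3)-\tfrac34 ,
\end{align*}
which is the last assertion of the corollary. \qed

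\end{document}
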